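\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\C{\mathrm{C}}
\def\Irr{\mathrm{Irr}}
\def\Sw{\mathrm{Sw}}
\def\Aut{\mathrm{Aut}}
\def\Hom{\mathrm{Hom}}
\def\rb{\bar\rho}
\def\fp{\mathfrak{p}}

\begin{document}

\title[A Riemann existence theorem for wild covers]
{A Riemann existence theorem for wildly ramified covers with $p$-nilpotent group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count Galois covers of curves in characteristic $p$ with arbitrary wild
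ramification, whether or not they lift to characteristic $0$. When $p$ is odd and
$\Gamma$ has a normal $p$-complement, we give a character formula for the number
of $\Gamma$-covers with prescribed local extensions. For every other finite group
this number depends on the position of the branch points. For all $p$ we prove a
Grothendieck--Ogg--Shafarevich formula with non-abelian coefficients of order
prime to $p$. The constants which define the Bertin obstruction to lifting play
the role of numbers of branch points in these formulas, even when they are not
integers. For a $p$-group of odd order, it follows that the KGB obstruction
vanishes exactly when the action on the prime to $p$ fundamental group comes from
a Riemann surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}
\label{s:intro}

Our subject is the enumeration of wildly ramified Galois covers of curves.
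Throughout, $X$ is a smooth connected projective curve of genus $g$ and $p$-rank
$s$ over an algebraically closed field $k$ of characteristic $p>0$. Let
$S\subset X$ be finite, and put
$$U=X-S,\qquad \pi=\pi_1(U),\qquad e=e(U)=2-2g-|S|.$$
For $x\in S$ let $I_x$ be the absolute Galois group of the completion of $k(X)$ at
$x$, and fix one of the natural maps $I_x\to\pi$. All homomorphisms will be
continuous. Covers of $U$ with finite group $\Gamma$, connected or not, correspond
to conjugacy classes of homomorphisms $\rho:\pi\to\Gamma$. The restriction
$\rho_x$ of $\rho$ to $I_x$ records the local extension at $x$. One would like to
know which families $(\rho_x)_{x\in S}$ occur, and how often.

Over $\mathbb{C}$ this is answered by Riemann's existence theorem together with a
formula of Frobenius. The number of $\rho$ whose monodromy at each $x$ lies in a
given conjugacy class $\mathcal{C}_x$ is
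\begin{equation}
\label{eq:frob}
|\Gamma|^{2g-1}\sum_{\chi\in\Irr(\Gamma)}\chi(1)^{2-2g}
\prod_{x\in S}\ \sum_{c\in\mathcal{C}_x}\frac{\chi(c)}{\chi(1)} .
\end{equation}
Grothendieck showed in \cite{SGA1} that the same answer holds over $k$ if
$p\nmid|\Gamma|$. When $\Gamma$ is a $p$-group, the answer follows from work of
Harbater \cite{Ha} and of Katz and Gabber \cite{Ka}.

The wish to go further is a principal motivation for lifting wild covers to
characteristic $0$; see \cite[\S1]{Ob}. Cyclic covers do lift, by the proof of
Oort's conjecture due to Obus and Wewers \cite{OW} and Pop \cite{Pop}. But
Chinburg, Guralnick and Harbater \cite[Thm.~1.2]{CGH} proved that for odd $p$,
only cyclic and dihedral groups can have all of their actions on $k[[t]]$ lift. The
dihedral case has been announced in \cite{SO}; see also \cite{KR}. In particular,
every non-cyclic $p$-group of odd order has actions which do not lift. We will show
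that (\ref{eq:frob}) has an analogue which is insensitive to this failure.

Write $I_x^+$ for the wild inertia group and $I_x^u$ for the upper ramification
groups. Fix a generator of $\varprojlim_{p\nmid n}\mu_n(k)=I_x/I_x^+$, and lift it
to an element $\tau_x$ for which $I_x=I_x^+\rtimes\overline{\langle\tau_x\rangle}$.
A finite group $\Gamma$ is {\it $p$-nilpotent} if it has a normal subgroup $H$ of
order prime to $p$ and of $p$-power index. We call $H$ the {\it $p$-complement}.
It need not be solvable.

\begin{dfn}
\label{def:main}
Suppose $p$ is odd. Let $T$ be a $p$-group which acts on a group $H$ of order prime
to $p$ and fixes $\chi\in\Irr(H)$. By a theorem of Glauberman \cite{Gl}, there is a
unique virtual character $\chi^T$ of $\C_H(T)$ such that $\pm\chi^T$ is irreducible
and $\chi|_{\C_H(T)}\equiv\chi^T$ mod $p$. Put
$$\kappa_\chi(T)=[H:\C_H(T)]\,\frac{\chi^T(1)}{\chi(1)} .$$
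Now let $\Gamma$ be $p$-nilpotent with $p$-complement $H$, and let
$\sigma:I_x\to\Gamma$ be a homomorphism whose image fixes $\chi$. This image is
$P\times\langle c\rangle$, where $P=\sigma(I_x^+)$ and $c=\sigma(\tau_x)$. As a
quotient of $I_x$, the group $P$ has lower ramification groups $P_i$. Define
$$\chi[\sigma]=\chi^P(c),\qquad
\Sw_\sigma(\chi)=\prod_{i\ge1}\kappa_\chi(P_i)^{1/[P:P_i]} .$$
The roots here have odd degree, and we take the real ones.
\end{dfn}

Our main result is the following.

\begin{thm}
\label{thm:main}
Suppose $p$ is odd and $\Gamma$ is $p$-nilpotent with $p$-complement $H$. For each
$x\in S$ let $\mathcal{C}_x$ be a finite set of homomorphisms $I_x\to\Gamma$ which
is stable under conjugation by $H$. Then the number of $\rho:\pi\to\Gamma$ such
that $\rho_x\in\mathcal{C}_x$ for all $x\in S$ is
\begin{equation}
\label{eq:main}
|H|^{2g-1}\sum_{\chi\in\Irr(H)}[\Gamma_\chi:H]^{s}\,\chi(1)^{2-2g}
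\prod_{x\in S}\ \sum_{\substack{\sigma\in\mathcal{C}_x\\ \sigma(I_x)\subset\Gamma_\chi}}
\Sw_\sigma(\chi)\,\frac{\chi[\sigma]}{\chi(1)},
\end{equation}
where $\Gamma_\chi$ is the stabilizer of $\chi$ in $\Gamma$.
\end{thm}

For $\Gamma=H$ this is (\ref{eq:frob}), and for $H=1$ it is the count of $p$-group
covers. Subgroups of $p$-nilpotent groups are $p$-nilpotent. Hence M\"obius
inversion gives the number of surjective $\rho$, and so decides whether there is a
connected $\Gamma$-cover with given local extensions.

The pair $(X,S)$ enters into (\ref{eq:main}) only through $g$, $s$ and $|S|$. No
formula of this kind exists for any other group:

\begin{thm}
\label{thm:converse}
Suppose $p$ is odd and $\Gamma$ is a finite group which is not $p$-nilpotent. Then
there are $2p$ conjugacy classes of tame local monodromy such that the number of
$\rho:\pi_1(\mathbb{P}^1_k-S)\to\Gamma$ with these local monodromies varies with
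the position of the $2p$ points of $S$.
\end{thm}

If one point of $S$ is left unconstrained, we obtain a relative result for all $p$
and all $\Gamma$. Let $N$ be a normal subgroup of $\Gamma$ of order prime to $p$,
and let $\rb:\pi\to\Gamma/N$ be given. Choose a lift $I_x\to\Gamma$ of $\rb_x$, and
let $J$ be its image, with lower ramification groups $J_i$. The number
$$\Sw_x(N)=\prod_{i\ge1}[N:\C_N(J_i)]^{1/[J:J_i]}$$
does not depend on the lift.

\begin{thm}
\label{thm:GOS}
Suppose $S$ is non-empty. The number of lifts $\rho:\pi\to\Gamma$ of $\rb$ is
$$|N|^{1-e(U)}\prod_{x\in S}\Sw_x(N).$$
Fix $x_0\in S$, and for $x\ne x_0$ let $\mathcal{C}_x$ be a set of lifts of $\rb_x$
which is stable under conjugation by $N$. Then the proportion of the lifts $\rho$
with $\rho_x\in\mathcal{C}_x$ for all $x\neq x_0$ is
$\prod_{x\ne x_0}|\mathcal{C}_x|/|N|$.
\end{thm}

For abelian $N$ the first statement is the formula of Grothendieck, Ogg and
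Shafarevich \cite{Ra}. Embedding problems with abelian kernel of order prime to $p$
over a $p$-group cover are treated by Kumar and Mandal \cite{KM}. Harbater and
Stevenson \cite{HS} and Bary-Soroker and Kumar \cite{BK} solve embedding problems
with more general kernels after passing to open subgroups of $\pi$.

Suppose a finite group $G$ acts faithfully on a smooth connected curve $V$. Let
$\Pi(V)$ be the Galois group over $V/G$ of the maximal pro-prime-to-$p$ \'etale
Galois cover of $V$. This is an extension of $G$ by the prime to $p$ fundamental
group of $V$. Theorem \ref{thm:GOS} determines it when $V$ is an \'etale cover of
$U$.

\begin{cor}
\label{cor:free}
Let $V\to U$ be a connected \'etale $G$-cover of an affine curve.
\begin{enumerate}
\item[a.] As an extension of $G$, the group $\Pi(V)$ depends only on $e(U)$ and on
the images in $G$ of the groups $I_x^u$, for $x\in S$ and $u>0$.
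\item[b.] Suppose $U=\mathbb{A}^1_k$, $G$ is a $p$-group, and the jumps of the upper
filtration $G^u$ at $\infty$ are integers, as they are if $G$ is abelian. Let $F$ be
the free product $G^1*G^2*G^3*\cdots$ and let $F_0=\ker(F\to G)$. Then $\Pi(V)$ is
the completion of $F$ with respect to its normal subgroups which lie in $F_0$ with
index prime to $p$.
\end{enumerate}
\end{cor}

For example, the curve $y^q-y=x^m$, with $q$ a power of $p$ and $p\nmid m$, gives the
free product of $m$ copies of the additive group of $\mathbb{F}_q$.

We now return to lifting. Let $\phi$ be a faithful action of a $p$-group $G$ on
$k[[t]]$, with Artin character $a_\phi$ and Katz--Gabber cover
$Y\to Y/G=\mathbb{P}^1_k$. Following \cite[Prop.~2.1]{CGH}, write
$-a_\phi=\sum_T b_T1_T^G$, where $T$ runs over the cyclic subgroups of $G$ up to
conjugacy. If $\phi$ lifts and $T\ne1$, the lift has $b_T$ branch points with inertia
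group conjugate to $T$. Bertin's obstruction \cite{Be} vanishes when these $b_T$ are
non-negative integers. The KGB obstruction of \cite{CGH} vanishes when some
$G$-curve $Y'$ in characteristic $0$ satisfies
$\mathrm{genus}(Y'/T)=\mathrm{genus}(Y/T)$ for every subgroup $T$ of $G$.

\begin{thm}
\label{thm:KGB}
Suppose $p$ is odd, and let $G$, $\phi$ and $Y$ be as above.
\begin{enumerate}
\item[a.] Let $G$ act on a group $H$ of order prime to $p$. The number of
homomorphisms $\Pi(Y)\to H\rtimes G$ over $G$ is
\begin{equation}
\label{eq:bertin}
\frac1{|H|}\sum_{\chi\in\Irr(H)^G}\chi(1)^2\prod_{T\ne1}\kappa_\chi(T)^{b_T}.
\end{equation}
\item[b.] The KGB obstruction of $\phi$ vanishes if and only if
$\Pi(Y)\cong\Pi(Y')$ over $G$ for some compact Riemann surface $Y'$ with a faithful
action of $G$.
\end{enumerate}
\end{thm}

The expression (\ref{eq:bertin}) is the count for a complex curve with $b_T$ branch
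points of type $T$. Thus the $b_T$, which lie in $\mathbb{Z}[1/p]$, keep their meaning
when no such curve exists. Part (b) shows that the action on the prime to $p$
fundamental group yields no obstruction beyond the KGB obstruction. For instance,
it does not detect the non-liftable actions with vanishing KGB obstruction found by
Pagot (see \cite[\S1]{CGH}).

We have not proved a version of Theorem \ref{thm:main} for $p=2$, and one would need
a further ingredient. Consider Serre's action of the quaternion group of order $8$,
with lower jumps $1$ and $3$ (see \cite[\S15]{CGH}). Let this group act faithfully on
the extraspecial group of order $\ell^3$ and odd exponent $\ell$, fixing the center.
For $\chi$ of degree $\ell$, Definition \ref{def:main} would give the irrational number
$|\Sw_\sigma(\chi)|=\ell^{3/2}$.

\begin{question}
Does Theorem \ref{thm:main} hold for $p=2$ if $\Sw_\sigma(\chi)$ is replaced by the
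product of its absolute value with a root of unity depending only on $\sigma$ and
$\chi$?
\end{question}

The paper is arranged as follows. In \S\ref{s:local} we introduce the sums to be
evaluated. In \S\ref{s:cyclic} we record the two deep results that we use, namely
Oort's conjecture and the classification of finite simple groups. The latter shows
that a $p$-group acts on a simple group of order prime to $p$ through a cyclic
quotient, so that only cyclic covers ever need to be lifted. This use of the
classification is familiar in the theory of coprime actions; compare Hartley and
Turull \cite{HT}. Theorem \ref{thm:GOS} and Corollary \ref{cor:free} are proved in
\S\ref{s:GOS}.

For Theorem \ref{thm:main} one must also control central extensions, which contribute
Gauss sums. In \S\ref{s:basic} we state a relative form of the theorem. In
\S\ref{s:cong} we show that it is enough to prove this form up to roots of unity,
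because these are then determined by a congruence mod $p$. This is the step which
requires $p$ to be odd. Minimal kernels are treated in \S\ref{s:kernels}, and
\S\ref{s:main} completes the proof by Clifford theory. Theorems \ref{thm:KGB} and
\ref{thm:converse} are proved in \S\ref{s:KGB} and \S\ref{s:converse}.

\section{Local lifts and Swan conductors.}
\label{s:local}

Until the last step of \S\ref{s:main} we suppose $S\neq\emptyset$. Then $\pi$ and the
$I_x$ have cohomological dimension at most $1$, so homomorphisms from these groups
lift through any surjection of finite groups.

\begin{notn}
A {\it datum} is a triple $(\Gamma,N,\rb)$ as in Theorem \ref{thm:GOS}. Let $L$ be the
set of lifts of $\rb$ to $\Gamma$, and let $L_x$ be the set of lifts of $\rb_x$. These
sets are finite and non-empty. A {\it test function} at $x$ is a function
$\psi_x:L_x\to\mathbb{C}$ invariant under conjugation by $N$. For a family
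$\psi=(\psi_x)_{x\in S}$ put
$$W(\psi)=\frac1{|N|}\sum_{\rho\in L}\prod_{x\in S}\psi_x(\rho_x),\qquad
\langle\psi_x,\psi'_x\rangle=\frac1{|N|}\sum_{\sigma\in L_x}
\psi_x(\sigma)\overline{\psi'_x(\sigma)} .$$
\end{notn}

\begin{rem}
\label{rem:split}
These objects depend only on the extension $\Gamma\times_{\Gamma/N}\pi$ of $\pi$ by
$N$. An element of $L$ splits this extension. So we may always replace $\Gamma$ by
$N\rtimes\Delta$, where $\Delta$ is the resulting image of $\pi$ in $\Aut(N)$. We may
also replace each map $I_x\to\pi$ by a conjugate.
\end{rem}

\begin{lemma}
\label{lem:local}
Let $\sigma:I_x\to\Gamma$ be a homomorphism, and put $P=\sigma(I_x^+)$,
$c=\sigma(\tau_x)$ and $C=\C_N(P)$. Every $\sigma'\equiv\sigma$ mod $N$ is
$N$-conjugate to one which agrees with $\sigma$ on $I_x^+$. Those which agree with
$\sigma$ on $I_x^+$ correspond bijectively to the elements $\sigma'(\tau_x)$ of the coset
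$Cc$. In particular there are $|N|$ homomorphisms $\sigma'\equiv\sigma$ mod $N$. For
$\sigma\in L_x$, test functions at $x$ correspond to functions on $Cc$ invariant under
conjugation by $C$, and this preserves mean values.
\end{lemma}

\begin{proof}
The lifts of $\sigma|_{I_x^+}$ mod $N$ correspond to the $p$-Sylow subgroups of $NP$.
These are conjugate under $N$, and there are $[N:C]$ of them. The lift
$\sigma|_{I_x^+}$ extends by $\tau_x\mapsto nc$ if and only if $n$ centralizes $P$,
since every element of $Nc$ has order prime to $p$.
\end{proof}

Let $\delta$ be a positive function on $p$-subgroups of $\Gamma$, invariant under
conjugation by $N$ and defined at least on the groups which occur below. Choose
$\sigma_x\in L_x$ and put
\begin{equation}
\label{eq:E}
E(\delta)=\delta(1)^{-e}\prod_{x\in S}\exp\int_0^\infty
\log\frac{\delta(1)}{\delta(\sigma_x(I_x^u))}\,du .
\end{equation}
This is multiplicative in $\delta$, and by Lemma \ref{lem:local} it is independent of
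the $\sigma_x$. Let $\delta_N(T)=|\C_N(T)|$. Passing to the lower numbering gives
$E(\delta_N)=|N|^{-e}\prod_x\Sw_x(N)$. If $B\subset N$ is normal in $\Gamma$, then
$\delta_N=\delta_B\,\delta_{N/B}$ because the action of a $p$-group on $N$ is coprime.

\begin{lemma}
\label{lem:poisson}
Let $B\subset N$ be abelian and normal in $\Gamma$. For $\sigma\in L_x$ and
$\mu\in\Irr(B)$ fixed by $\sigma(I_x)$, let $\psi_x^\mu(\sigma)$ be the mean of
$\psi_x(z\sigma)\overline{\mu(z(\tau_x))}$ over the cocycles $z\in Z^1(I_x,B)$. Then
$$\sum_{\rho\in L}\prod_x\psi_x(\rho_x)=
\sum_{\rho\in L}\ \sum_{\mu\in\Irr(B)^{\rho(\pi)}}\prod_x\psi_x^\mu(\rho_x).$$
Moreover $\prod_x\mu(z(\tau_x))=1$ if $z\in Z^1(\pi,B)$ and $\mu$ is fixed by
$\rho(\pi)$.
\end{lemma}

\begin{proof}
Let $\pi$ act on $B$ through $\rho$. The lifts congruent to $\rho$ mod $B$ are the
$z\rho$ with $z\in Z^1(\pi,B)$. Evaluation at $\tau_x$ identifies $H^1(I_x,B)$ with the
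coinvariants $B_{I_x}$, and Poincar\'e duality identifies $H^2_c(U,B)$ with $B_\pi$. So
there is an exact sequence
$$H^1(U,B)\to\bigoplus_{x\in S}B_{I_x}\to B_\pi\to0,$$
in which the second map is the sum of the projections. The characters of the middle
group which vanish on the image of $H^1(U,B)$ are therefore the constant families
$(\mu)_{x\in S}$ with $\mu$ fixed by $\pi$. Expand each $\psi_x(z\rho_x)$ in characters
of $B_{I_x}$, and take the mean over $z\in Z^1(\pi,B)$.
\end{proof}

Suppose next that $\Gamma=N\rtimes\Delta$ and that $N=\prod_{\omega\in\Omega}N_\omega$,
where $\pi$ permutes the factors transitively. Fix $\omega$. Its stabilizer is the
fundamental group $\pi'$ of a cover $U'\to U$. Let $\Delta'$ be the image of $\pi'$ in
$\Aut(N_\omega)$. We obtain a datum on $U'$ with groups $N_\omega\rtimes\Delta'$ and
$N_\omega$, whose invariants we mark with a prime.

\begin{lemma}
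\label{lem:shapiro}
\begin{enumerate}
\item[a.] Restriction and projection give bijections $L/N\to L'/N_\omega$ and
$L_x/N\to\prod_{x'|x}L'_{x'}/N_\omega$. If $\psi_x=\prod_{x'|x}\psi'_{x'}$ for all $x$,
then $W(\psi)=W'(\psi')$ and
$\langle\psi_x,1\rangle=\prod_{x'|x}\langle\psi'_{x'},1\rangle$.
\item[b.] Let $\delta'$ be a positive conjugation invariant function on $p$-subgroups
of $\Delta'$. For $T\subset\Delta$ put $\delta(T)=\prod_\nu\delta'(T_\nu)$, where $\nu$
represents the $T$-orbits in $\Omega$ and the stabilizer $T_\nu$ is mapped into
$\Delta'$ by conjugating $\nu$ to $\omega$. Then $E(\delta)=E'(\delta')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bijections in (a) are Shapiro's lemma for non-abelian $H^1$. They preserve
stabilizers by Shapiro's lemma for $H^0$. The equalities follow, since $W$ and
$\langle\ ,1\rangle$ weight each orbit by the inverse order of its stabilizer.

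For (b), let $I'=I_{x'}$ have index $n$ in $I=I_x$. The Herbrand function
$h(u)=\int_0^u[I:I'I^v]\,dv$ satisfies $I^u\cap I'=I'^{\,h(u)}$, by the transitivity of
Herbrand functions \cite[Chap.~IV, \S3]{Se}. The group $I^u$ has $h'(u)$ orbits on
$I/I'$. So $x'$ contributes to the integral in (\ref{eq:E}) the amount
$$\log\delta'(1)\int_0^\infty(n-h'(u))\,du+
\int_0^\infty\log\frac{\delta'(1)}{\delta'(I'^{\,v})}\,dv .$$
The first integral is the Swan conductor $w_{x'}$ of the permutation representation on
$I/I'$. Finally $\delta(1)=\delta'(1)^{|\Omega|}$, and
$e(U')=|\Omega|e(U)-\sum w_{x'}$ by the Hurwitz formula.
\end{proof}

\section{Cyclic covers and simple groups.}
\label{s:cyclic}

\begin{prop}
\label{prop:oort}
Let $V\to U$ be a connected \'etale cover whose group $G$ is a cyclic $p$-group. There
is a group $F$ with generators $a_i,b_i$ $(1\le i\le g)$, $t_x$ $(x\in S)$ and $d_j$, and
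relations
\begin{equation}
\label{eq:pres}
\prod_i[a_i,b_i]\prod_xt_x\prod_jd_j=1,\qquad d_j^{\,n_j}=1,
\end{equation}
together with a surjection $F\to G$ taking $d_j$ to an element of order $n_j$, for which
the following hold.
\begin{enumerate}
\item[i.] $\Pi(V)$ is the completion of $F$ with respect to its normal subgroups which
lie in $\ker(F\to G)$ with index prime to $p$.
\item[ii.] After conjugation, $t_x$ topologically generates the image of $I_x$, and its
prime to $p$ part is the image of $\tau_x$.
\item[iii.] Up to conjugacy, the groups $\langle d_j\rangle$ are the non-trivial images
of the groups $I_x^u$, listed for $x\in S$ and $u=1,2,3,\ldots$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y$ be the smooth completion of $V$. By \cite{OW} and \cite[Thm.~1.1]{Pop}, $Y$ lifts
with its $G$-action to a smooth projective curve $\mathcal{Y}$ over a complete discrete
valuation ring $R$ of characteristic $0$. Enlarge $R$ so that the ramification points
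of the generic fiber are rational.

Let $y\in Y$ lie over $x\in S$ and have stabilizer $P$. The fixed scheme of
$1\ne\gamma\in P$ in the formal disc at $y$ is finite and flat over $R$, of degree
$\#\{i\ge0:\gamma\in P_i\}$. Its generic fiber is reduced. So for $1\ne T\subset P$, the
disc contains $\#\{i\ge0:P_i=T\}$ points with stabilizer $T$. Dividing by $[P:T]$, we
see that the number of $P$-orbits of such points is the length of $\{u>0:P^u=T\}$,
increased by $1$ if $T=P$. In particular the upper jumps are integers, and some section
through $y$ is fixed by $P$.

Remove from $\mathcal{Y}$ the $G$-orbit of one such section for each $x\in S$. The sections
removed are disjoint, and the complement $\mathcal{V}$ lifts $V$. By
\cite[XIII, Cor.~2.9]{SGA1}, Galois covers of degree prime to $p$ of either geometric fiber
of $\mathcal{V}$ extend uniquely to $\mathcal{V}$. Hence the two fibers have the same group
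$\Pi$. Riemann's existence theorem for the generic fiber now gives (i), with $t_x$ a loop
around the removed point and $d_j$ loops around the remaining branch points.

Let $\mathcal{Y}'$ be the normalization of $\mathcal{Y}$ in the cover given by a finite quotient
of $\Pi(V)$ dominating $G$. By Abhyankar's lemma, $\mathcal{Y}'$ is smooth, and the reduced
preimage of each removed section is a disjoint union of sections. The stabilizer of one of
these, and its character on the normal bundle, are the same in both fibers. This gives (ii),
once roots of unity are chosen compatibly. Part (iii) holds in $G$ by the count above. It
holds in $\Pi(V)$ because $p$-subgroups of $\Pi(V)$ with the same image in $G$ are conjugate.
\end{proof}

\begin{rem}
\label{rem:tuples}
Suppose $\Gamma$ has a normal $p$-complement $H$ with $\Gamma/H$ cyclic. Apply Proposition
\ref{prop:oort} to the cover defined by $\pi\to\Gamma/H$. Then $L$ is the set of tuples in
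$\Gamma$ which lift the images under $\rb$ of the generators and satisfy (\ref{eq:pres}). The
possible values of $d_j$ are the $p$-elements of a coset of $N$. They form one $N$-conjugacy
class, of size $[N:\C_N(d_j)]$. Evaluation at $t_x$ identifies $L_x$ with the coset of $N$
over $\rb(t_x)$.
\end{rem}

\begin{lemma}
\label{lem:cfsg}
Let $N$ be a simple non-abelian or quasi-simple group of order prime to $p$. For every
$\Delta\subset\Aut(N)$, the group $N\rtimes\Delta$ is $p$-nilpotent with cyclic $p$-Sylow
subgroups.
\end{lemma}

\begin{proof}
Since $\Aut(N)$ embeds in $\Aut(N/Z(N))$, it suffices to treat $\Aut(N)$ for $N$ simple. We
use the classification. The prime $p$ is odd. If $N$ is alternating or sporadic,
$\mathrm{Out}(N)$ is a $2$-group. If $N$ is of Lie type, the primes dividing the orders of
the diagonal and graph automorphisms divide $|N|$. By \cite[Thm.~2.5.12]{GLS}, $\Aut(N)$
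therefore has a normal subgroup of order prime to $p$ with cyclic quotient.
\end{proof}

\section{Proof of Theorem \ref{thm:GOS}.}
\label{s:GOS}

We must show that if $\psi_{x_0}=1$, then
\begin{equation}
\label{eq:GOS}
W(\psi)=E(\delta_N)\prod_{x\in S}\langle\psi_x,1\rangle .
\end{equation}
We use induction on $|N|$, for all curves at once.

Suppose $1\ne B\ne N$ is a subgroup of $N$ normal in $\Gamma$. Apply (\ref{eq:GOS}) to
$(\Gamma,B,\rho')$ for each lift $\rho'$ of $\rb$ to $\Gamma/B$. The factor $E(\delta_B)$ is
independent of $\rho'$, by Lemma \ref{lem:local}. So $W(\psi)$ is $E(\delta_B)$ times the sum
for $(\Gamma/B,N/B,\rb)$ in which $\psi_x$ is replaced by its mean along the fibers of
reduction mod $B$. A second application of (\ref{eq:GOS}) finishes this case. We may thus
assume $N$ is a minimal normal subgroup of $\Gamma$.

If $N$ is abelian, apply Lemma \ref{lem:poisson} with $B=N$. Only $\mu=1$ contributes, since
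$\psi_{x_0}=1$. Hence $W(\psi)=|N|^{-1}|L|\prod_x\langle\psi_x,1\rangle$. The
Grothendieck--Ogg--Shafarevich formula \cite{Ra} gives
$$|L|/|N|=|H^1(U,N)|/|H^0(U,N)|=E(\delta_N).$$

Otherwise $N$ is a product of non-abelian simple groups. By Remark \ref{rem:split} and the
first case we may suppose that $\Gamma=N\rtimes\Delta$ and that $\pi$ permutes the factors
transitively. Lemma \ref{lem:shapiro} reduces us to simple $N$, and then Lemma \ref{lem:cfsg}
allows us to use Remark \ref{rem:tuples}. The values of all generators other than $t_{x_0}$
can be chosen independently, and they determine that of $t_{x_0}$. Therefore
$$W(\psi)=|N|^{2g-2+|S|}\prod_j[N:\C_N(d_j)]\prod_x\langle\psi_x,1\rangle .$$
This is (\ref{eq:GOS}), by Proposition \ref{prop:oort}(iii). \hfill$\square$

\begin{lemma}
\label{lem:counts}
Let $\Pi$ and $\Pi'$ be finitely generated profinite extensions of a finite group $G$ by
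pro-prime-to-$p$ groups. Suppose they have the same number of homomorphisms over $G$ to every
finite extension of $G$ by a group of order prime to $p$. Then $\Pi\cong\Pi'$ over $G$.
\end{lemma}

\begin{proof}
By induction on the order of the target, the numbers of surjections agree. Compactness then
gives surjections $\Pi\to\Pi'$ and $\Pi'\to\Pi$ over $G$. A surjective endomorphism of a
finitely generated profinite group is bijective.
\end{proof}

\noindent{\bf Proof of Corollary \ref{cor:free}.}
Part (a) follows from Theorem \ref{thm:GOS} and Lemma \ref{lem:counts}. In (b), the map
$F\to G$ is onto because $G^1=G$. Let $\Gamma$ be an extension of $G$ by a group $N$ of order
prime to $p$, and choose a splitting. By Sylow's theorem there are
$\prod_{u\ge1}[N:\C_N(G^u)]$ homomorphisms $F\to\Gamma$ over $G$. This number is
$\Sw_\infty(N)$, since the jumps are integers. As $e(\mathbb{A}^1_k)=1$, the same two results
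apply. \hfill$\square$

\section{The Glauberman correspondence and a relative formula.}
\label{s:basic}

\begin{hyp}
In \S\ref{s:basic}--\S\ref{s:main}, $p$ is odd and $\Gamma$ is $p$-nilpotent with
$p$-complement $H$. We fix a prime $\fp$ over $p$ in the ring of all algebraic integers.
\end{hyp}

We will use the following facts about a $p$-group $T$ acting on a group $H$ of order prime
to $p$.
\begin{enumerate}
\item[G1.] The map $\chi\mapsto\pm\chi^T$ is a bijection $\Irr(H)^T\to\Irr(\C_H(T))$, compatible
with automorphisms (\cite{Gl}, \cite[Chap.~13]{Is}). By the orthogonality relations, $\chi^T$ is
the only irreducible character up to sign whose values are congruent to those of $\chi$ mod
$\fp$. So the correspondence is compatible with inflation and with direct products.
\item[G2.] Let $K\subset H$ be $T$-stable. If $\xi\in\Irr(K)^T$ induces $\chi\in\Irr(H)$, then
$\xi^T$ induces $\chi^T$. If $\chi\in\Irr(H)^T$ restricts to $\xi\in\Irr(K)$, then $\chi^T$
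restricts to $\xi^T$. This is \cite[Thm.~A]{IN}, and the signs agree because the degrees agree
mod $p$. Restricting from $H\times H$ to the diagonal shows that $(\alpha\beta)^T=\alpha^T\beta^T$
when $\alpha,\beta\in\Irr(H)^T$ and $\alpha\beta$ is irreducible.
\item[G3.] A character $\chi\in\Irr(H)^T$ has a canonical extension $\hat\chi$ to $H\rtimes T$,
and $\hat\chi(tc)=\chi^{\langle t\rangle}(c)$ for $t\in T$ and $c\in\C_H(t)$
\cite[Thm.~13.6]{Is}.
\end{enumerate}
Note also that $\kappa_\chi(T)\equiv1$ mod $p$.

Let $(\Gamma,N,\rb)$ be a datum, so that $N\subset H$. Let $\theta\in\Irr(N)$ be fixed by
$\rb(\pi)$. Define $\kappa_\theta$ and $\Sw_\sigma(\theta)$ as in Definition \ref{def:main}, with
$N$ in place of $H$, and put
$$W_\theta=\left(\frac{|N|}{\theta(1)}\right)^{-e}\prod_{x\in S}\Sw_{\sigma_x}(\theta),
\qquad\delta_\theta(T)=\frac{|\C_N(T)|}{|\theta^T(1)|},$$
where $\sigma_x\in L_x$ is arbitrary. Then $W_\theta=\pm E(\delta_\theta)$.

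\begin{dfn}
Use the notation of Lemma \ref{lem:local} with $\sigma\in L_x$, and let $\theta\in\Irr(N)$ be
fixed by $\sigma(I_x)$. Let $\mathcal{R}$ be a representation of $C$ with character $\pm\theta^P$,
and let $M$ be a matrix of finite order with $M\mathcal{R}(n)M^{-1}=\mathcal{R}(cnc^{-1})$. The
test function $nc\mapsto\mathrm{tr}(\mathcal{R}(n)M)$ is called {\it basic of type} $\theta$. It
is determined by $\theta$ up to a root of unity.

The datum is {\it good} if the following holds for every family $f=(f_x)$ of basic functions. If
all the $f_x$ have the same type $\theta$, and $\theta$ is fixed by $\rb(\pi)$, then
$W(f)/W_\theta$ is a root of unity. In all other cases $W(f)=0$.
\end{dfn}

By G1 and the orthogonality relations on the coset $Cc$, one basic function of each type gives an
orthonormal basis of the test functions at $x$. Both notions are unaffected by the replacement in
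Remark \ref{rem:split}.

\begin{notn}
\label{notn:hat}
Let $\theta\in\Irr(N)$ be afforded by $\mathcal{R}$, and let $\Gamma_\theta$ be its stabilizer. Let
$\hat\Gamma$ be the group of pairs $(\gamma,M)$ with $\gamma\in\Gamma_\theta$,
$M\mathcal{R}(n)M^{-1}=\mathcal{R}(\gamma n\gamma^{-1})$ for $n\in N$, and $(\det M)^{|N|}=1$. This is a
central extension of $\Gamma_\theta$ by a cyclic group $A$ of order prime to $p$. It is
$p$-nilpotent, with $p$-complement $\hat H$ say. The map $n\mapsto(n,\mathcal{R}(n))$ makes $N$ a
normal subgroup of $\hat\Gamma$. The trace of $M$ is a $\hat\Gamma$-invariant character
$\tilde\theta$ of $\hat H$ extending $\theta$. Put $\Gamma^*=\hat\Gamma/N$ and $H^*=\hat H/N$.

If $\rb(\pi)$ fixes $\theta$, choose a lift $\rho^*:\pi\to\Gamma^*$ of $\rb$. The datum
$(\hat\Gamma,N,\rho^*)$ has the same sets $L$ and $L_x$ as before. Write $\hat\sigma$ for the element
corresponding to $\sigma\in L_x$, and put $f_x^\theta(\sigma)=\tilde\theta[\hat\sigma]$. By G2 this
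function is basic of type $\theta$.
\end{notn}

The relative form of Theorem \ref{thm:main} is the equality
\begin{equation}
\label{eq:rel}
W(\psi)=\sum_{\theta\in\Irr(N)^{\rb(\pi)}}W_\theta\prod_{x\in S}\langle\psi_x,f_x^\theta\rangle,
\end{equation}
for all $\psi$ and all choices of the $\rho^*$. It implies that the datum is good.

\begin{prop}
\label{prop:cyclic}
If $\Gamma/H$ is cyclic, then (\ref{eq:rel}) holds.
\end{prop}

\begin{proof}
We follow Frobenius, using Remark \ref{rem:tuples}. In $\mathbb{C}[\Gamma]$, let $z_i$ be the sum
of $aba^{-1}b^{-1}$ over the possible values $a,b$ of $a_i,b_i$. Let $y_x=\sum\psi_x(t)\,t$, summed over
the coset identified with $L_x$, and let $k_j$ be the sum of the possible values of $d_j$. Then
$|N|W(\psi)$ is the coefficient of $1$ in the central element $v=\prod z_i\prod y_x\prod k_j$ of
$\mathbb{C}[N]$. If $v$ acts by the scalar $v_\theta$ in the representation $\theta$, then
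$$W(\psi)=\sum_{\theta\in\Irr(N)}\frac{\theta(1)^2}{|N|^2}\,v_\theta .$$

An element of $\mathbb{C}[\Gamma]$ which commutes with $N$ and is supported on one coset of $N$
annihilates the idempotent of $\theta$ unless this coset fixes $\theta$. This applies to $z_i$, $y_x$ and
$k_j$, and also to the partial sums $\sum_aaba^{-1}$ and $\sum_bba^{-1}b^{-1}$ in $z_i$. So if
$v_\theta\ne0$, then $\theta$ is fixed by $t_x$, $d_j$, $[a_i,b_i]$, $a_ib_ia_i^{-1}$ and
$b_ia_i^{-1}b_i^{-1}$. Hence it is fixed by $\rb(\pi)$.

For such $\theta$ we compute in $\hat\Gamma$, using the canonical extension of $\tilde\theta$. Each factor
of $v$ acts by a scalar, by Schur's lemma. Taking traces and using G3, we find that the scalars for
$z_i$, $y_x$ and $k_j$ are
$$\left(\frac{|N|}{\theta(1)}\right)^2,\qquad
\frac{|N|}{\theta(1)}\,\langle\psi_x,\overline{f_x^\theta}\rangle,\qquad
\kappa_\theta(\langle d_j\rangle).$$
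By Proposition \ref{prop:oort}(iii),
$\prod_j\kappa_\theta(\langle d_j\rangle)=\prod_x\Sw_{\sigma_x}(\theta)$. This proves (\ref{eq:rel})
with $\overline{f_x^\theta}$ in place of $f_x^\theta$. Apply the result to $\overline\psi$ and take
complex conjugates.
\end{proof}

\section{A congruence modulo $p$.}
\label{s:cong}

\begin{prop}
\label{prop:cong}
For any datum, and any $\theta$ fixed by $\rb(\pi)$,
$$W(f^\theta)\equiv\left(|N|/\theta(1)\right)^{-e}\quad\mathrm{mod}\ \fp .$$
\end{prop}

\begin{proof}
View $L$ as the set of lifts of $\rho^*$ to $\hat\Gamma$. Since
$\tilde\theta[\hat\sigma]\equiv\tilde\theta(\hat\sigma(\tau_x))$, we have
$$W(f^\theta)\equiv\sum_{\rho\in L/N}w(\rho),\qquad
w(\rho)=\frac{1}{|\C_N(\rho(\pi))|}\prod_{x\in S}\tilde\theta(\rho(\tau_x)).$$
Let $\pi'$ be the kernel of $\pi\to\Gamma/H$, and let $V\to U$ be the corresponding cover. Its group
$G$ has order a power $q$ of $p$. Define $L'$ and $w'$ in the same way for $V$ and $\rho^*|_{\pi'}$. The
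elements of $L'$ take values in $\hat H$. So Proposition \ref{prop:cyclic}, for the group $H$ of order
prime to $p$, gives
\begin{equation}
\label{eq:upstairs}
\sum_{\rho'\in L'/N}w'(\rho')=\left(|N|/\theta(1)\right)^{-e(V)} .
\end{equation}

Let $a\in\pi$, and let $\hat a\in\hat\Gamma$ lie over $\rho^*(a)$. The rule
$(a\rho')(b)=\hat a\rho'(a^{-1}ba)\hat a^{-1}$ defines an action of $G$ on $L'/N$. This preserves $w'$,
because $\tilde\theta$ is $\hat\Gamma$-invariant and $G$ permutes the points at infinity of $V$. Hence only
the fixed classes contribute to (\ref{eq:upstairs}) mod $\fp$.

Suppose the class of $\rho'$ is fixed. The pairs $(a,\hat a)$ with $a\rho'=\rho'$, modulo the graph of
$\rho'$, form an extension of $G$ by $\C_N(\rho'(\pi'))$. Its splittings correspond to the $\rho\in L$
extending $\rho'$. By Sylow's theorem they exist and are all conjugate. Thus restriction is a bijection from
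$L/N$ to the set of fixed classes.

The group $\C_N(\rho(\pi))$ is the fixed subgroup of $G$ in $\C_N(\rho(\pi'))$, so their orders agree mod $p$.
If $I_x$ has image of order $q_x$ in $G$, there are $q/q_x$ points $y$ over $x$, and each $\rho(\tau_y)$ is
conjugate in $\hat\Gamma$ to $\rho(\tau_x)^{q_x}$. It follows that $w'(\rho|_{\pi'})\equiv w(\rho)^q$. So the
left side of (\ref{eq:upstairs}) is congruent to $W(f^\theta)^q$.

The Hurwitz formula gives $e(V)=q\,e(U)-\sum_y\sum_{i\ge1}(|G_{y,i}|-1)$, which is congruent to $q\,e(U)$
mod $p-1$. Now take $q$-th roots in the residue field of $\fp$.
\end{proof}

\begin{cor}
\label{cor:good}
Equality (\ref{eq:rel}) holds for every good datum.
\end{cor}

\begin{proof}
Both sides are multilinear in the $\psi_x$. So it suffices to show that the root of unity
$\zeta=W(f^\theta)/W_\theta$ is $1$. The number $W(f^\theta)$ lies in a cyclotomic field of conductor prime
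to $p$. Since $W_\theta$ is real, $\zeta^2=W(f^\theta)/\overline{W(f^\theta)}$ lies in this field too. As $p$
is odd, $\zeta$ has order prime to $p$. Each $\kappa_\theta(T)$ is $1$ mod $p$, so its roots of $p$-power
degree are $1$ mod $\fp$. Proposition \ref{prop:cong} therefore gives $\zeta\equiv1$ mod $\fp$, whence
$\zeta=1$.
\end{proof}

\section{Some kernels for which the relative formula holds.}
\label{s:kernels}

\begin{lemma}
\label{lem:inflate}
Let $B\subset N$ be normal in $\Gamma$. Basic functions for $(\Gamma/B,N/B,\rb)$ inflate to basic functions of
the inflated type. Inflation multiplies both $W(f)$ and $|W_\theta|$ by $E(\delta_B)$.
\end{lemma}

\begin{proof}
The first claim follows from G1, as does the fact that $\delta_\theta$ is multiplied by $\delta_B$. By Theorem
\ref{thm:GOS}, each lift of $\rb$ to $\Gamma/B$ has $|B|E(\delta_B)$ lifts to $\Gamma$.
\end{proof}

\begin{prop}
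\label{prop:kernels}
A datum is good in each of the following cases:
\begin{enumerate}
\item[a.] $N$ is abelian.
\item[b.] $N$ is a non-abelian $\ell$-group for a prime $\ell$, its center $Z_0$ is central in $\Gamma$, and
$\bar N=N/Z_0$ is a chief factor of $\Gamma$.
\item[c.] $N$ is perfect and $N/Z(N)$ is a product of non-abelian simple groups.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f_x$ be basic of type $\theta_x$.

\medbreak\noindent{\bf Case (a).}
The values of $f_x$ are roots of unity, and $f_x(z\sigma)=\theta_x(z(\tau_x))f_x(\sigma)$ for
$z\in Z^1(I_x,N)$. Lemma \ref{lem:poisson} with $B=N$ shows that $W(f)=0$ unless all $\theta_x$ equal one fixed
$\theta$. It also shows that $\prod_xf_x(\rho_x)$ is then independent of $\rho$. Finally
$|L|/|N|=E(\delta_N)=W_\theta$ by Theorem \ref{thm:GOS}.

\medbreak\noindent{\bf Case (b).}
Lemma \ref{lem:poisson} with $B=Z_0$ shows that $W(f)=0$ unless all $\theta_x$ lie over one
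$\lambda\in\Irr(Z_0)$. If $\lambda$ is trivial on $[N,N]$, we conclude by case (a) and Lemma \ref{lem:inflate}.
Otherwise the form $\lambda([a,b])$ on $\bar N$ is non-zero and $\Gamma$-invariant, hence non-degenerate. So
there is just one $\theta\in\Irr(N)$ over $\lambda$, and it is fixed by $\Gamma$. The form stays non-degenerate
on the fixed space of any $p$-subgroup $T$. Thus $\theta^T(1)^2=[\C_N(T):Z_0]$, and
\begin{equation}
\label{eq:heis}
\delta_\theta^2=|Z_0|\,\delta_N,\qquad W_\theta^2=|Z_0|^{-e}E(\delta_N).
\end{equation}

We first compute $|W(f)|$. Put $F_x(\sigma,\sigma')=f_x(\sigma)\overline{f_x(\sigma')}$, so that
\begin{equation}
\label{eq:square}
|N|^2|W(f)|^2=\sum_{(\rho,\rho')\in L\times L}\ \prod_xF_x(\rho_x,\rho'_x).
\end{equation}
Let $\Gamma_2$ be the quotient of $\Gamma\times_{\Gamma/N}\Gamma$ by the diagonal copy of $Z_0$. The function $F_x$
depends only on the image of $(\sigma,\sigma')$ in $\Gamma_2$, and all lifts of $\rb$ to $\Gamma_2$ come from the
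same number of pairs. So we may apply Lemma \ref{lem:poisson} in $\Gamma_2$ to (\ref{eq:square}). We take for $B$
the image of $\{(nz,n):n\in N,\ z\in Z_0\}$, which is isomorphic to $\bar N\times Z_0$.

Only the $|\bar N|$ characters $\mu$ of $B$ with $\mu|_{Z_0}=\lambda$ contribute. By non-degeneracy they are
conjugate under $N\times N$, so they contribute equally. The character $\mu_0=1\times\lambda$ is fixed by
$(\rho,\rho')$ if and only if $\rho'=z\rho$ with $z\in\Hom(\pi,Z_0)$. In that case
$$F_x^{\mu_0}(\rho_x,z\rho_x)=\langle f_x,f_x\rangle\,\overline{\lambda(z(\tau_x))}
=\overline{\lambda(z(\tau_x))},$$
and the product of these numbers over $x$ is $1$. Therefore (\ref{eq:square}) equals
$$|\bar N|\cdot|L|\cdot|Z_0|^{1-e}=|N|^2|Z_0|^{-e}E(\delta_N),$$
by Theorem \ref{thm:GOS}. Thus $|W(f)|=|W_\theta|$, and $|W(f)|^2$ is an integral power of $\ell$.

It remains to see that $W(f)/\overline{W(f)}$ is a root of unity. An automorphism of $\overline{\mathbb{Q}}$ fixing
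$\mathbb{Q}(\mu_{\ell^\infty})$ fixes $\theta$. So it multiplies each $f_x$, and hence $W(f)$, by a root of unity.
Thus some positive power $w$ of $W(f)$ lies in a field $\mathbb{Q}(\mu_{\ell^n})$. Now $w$ is integral away from
$\ell$ and $w\bar w$ is a power of $\ell$, so $w$ is a unit away from $\ell$. There is only one prime over $\ell$ in
$\mathbb{Q}(\mu_{\ell^n})$. Hence $w/\bar w$ is a unit all of whose conjugates have absolute value $1$. It is a root
of unity by Kronecker's theorem.

\medbreak\noindent{\bf Case (c).}
Take $\Gamma=N\rtimes\Delta$ as in Remark \ref{rem:split}. The universal central extension of $N$ has order prime to
$p$, is a product of quasi-simple groups, and carries a compatible action of $\Delta$. By Lemma \ref{lem:inflate} we
may replace $N$ by it. All of our sums are multiplicative for products of $\Delta$-stable factors. So we may assume
that we are in the situation of Lemma \ref{lem:shapiro}, with $N_\omega$ quasi-simple. The datum on $U'$ is good, by
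Lemma \ref{lem:cfsg} and Proposition \ref{prop:cyclic}. We compare basic functions on $U$ and $U'$.

Suppose $I_x$ is transitive on $\Omega$; in general one takes a product over its orbits. Let $P\times\langle c\rangle$
be the image of $I_x$ in $\Delta$. The stabilizer of $\omega$ has the form $P'\times\langle c^m\rangle$. Put
$q=[P:P']$, so that $x'$ has ramification index $mq$. The characters $\theta$ of $N$ fixed by $I_x$ correspond to
their components $\theta_\omega$, which are fixed by $I_{x'}$.

The group $C=\C_N(P)$ is a product of $m$ factors, one for each $P$-orbit, and $c$ permutes them cyclically.
Projection identifies the first factor with $C'=\C_{N_\omega}(P')$. The corresponding tensor factor of $\theta$ takes
at $n\in C'$ the value
$$\theta_\omega(n)^q\equiv\theta_\omega^{P'}(n^q)\quad\mathrm{mod}\ \fp .$$
As a function of $n$, the right side is a Galois conjugate of $\theta_\omega^{P'}$. By G1, $\theta^P$ is the tensor
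product of its $m$ conjugates under $c$. Let $\eta$ extend $\pm\theta_\omega^{P'}$ to $C'\rtimes\langle c^m\rangle$, a
group of order prime to $p$. Tensor induction of the character $h\mapsto\eta(h^q)$ gives an extension of $\pm\theta^P$
to $C\rtimes\langle c\rangle$. Its value at $nc$ is the value of $\eta$ at the projection of $(nc)^{mq}$. But a lift which
sends $\tau_x$ to $nc$ sends $\tau_{x'}$ to $(nc)^{mq}$. So basic functions of type $\theta$ correspond under Lemma
\ref{lem:shapiro}(a) to basic functions of type $\theta_\omega$.

The same description of $\theta^T$, for any $p$-group $T$ fixing $\theta$, shows that $\delta_\theta$ arises from
$\delta_{\theta_\omega}$ as in Lemma \ref{lem:shapiro}(b). Finally, the $\theta_x$ all equal one $\pi$-fixed character
if and only if the types at the points $x'$ all equal one $\pi'$-fixed character. So Lemma \ref{lem:shapiro} shows that
the datum on $U$ is good.
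\end{proof}

\section{Proof of Theorem \ref{thm:main}.}
\label{s:main}

\begin{thm}
\label{thm:abs}
For every datum $(\Gamma,H,\varphi)$ in which $H$ is the $p$-complement,
\begin{equation}
\label{eq:abs}
W(\psi)=\sum_{\chi\in\Irr(H)^{\varphi(\pi)}}W_\chi\prod_{x\in S}\langle\psi_x,\chi[\,\cdot\,]\rangle .
\end{equation}
\end{thm}

\begin{proof}
We use induction on $[H:Z]$, where $Z=H\cap Z(\Gamma)$. Replacing $\Gamma$ by the preimage of $\varphi(\pi)$, we may
suppose $\varphi$ is onto. If $H=Z$, then $\Gamma=H\times(\Gamma/H)$ and $|L|=|H|^{1-e}$, and (\ref{eq:abs}) follows
from Lemma \ref{lem:poisson}.

Otherwise let $M/Z\subset H/Z$ be a minimal normal subgroup of $\Gamma/Z$. If $M/Z$ is an $\ell$-group, then $M$ is
nilpotent, and we let $N$ be its $\ell$-Sylow subgroup. If not, let $N=[M,M]$. In either case $NZ=M$, and $N$ is of one
of the kinds in Proposition \ref{prop:kernels}. By Corollary \ref{cor:good}, (\ref{eq:rel}) holds for $(\Gamma,N,\rb)$
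for every lift $\rb:\pi\to\Gamma/N$ of $\varphi$. We sum these equalities over $\rb$.

Only those $\theta\in\Irr(N)$ with $H\Gamma_\theta=\Gamma$ can occur. For such $\theta$ use Notation \ref{notn:hat}, and
put $H_\theta=H\cap\Gamma_\theta$. Define a test function for the datum $(\Gamma^*,H^*,\varphi)$ by
$$\psi_x^\theta(\sigma^*)=\frac1{|N|}\sum_{\hat\sigma}\psi_x(\sigma)\,\overline{\tilde\theta[\hat\sigma]} .$$
Here $\hat\sigma$ runs over the lifts of $\sigma^*$ to $\hat\Gamma$, and $\sigma$ is the image of $\hat\sigma$ in $\Gamma$.
Let $W^*$ denote the sum $W$ for this datum. Each $\rb$ which fixes $\theta$ has $|A|^{1-e}$ lifts $\rho^*$, and we
average (\ref{eq:rel}) over them. The number $W_\theta$ is independent of $\rb$, by Lemma \ref{lem:local} applied to
$H_\theta$. Since $|H^*|=|A|\,[H_\theta:N]$, we obtain
\begin{equation}
\label{eq:step}
W(\psi)=\sum_\theta\frac{1}{[H:H_\theta]}\,W_\theta\,|A|^{e}\,W^*(\psi^\theta).
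\end{equation}

By Schur's lemma, the preimage of $Z$ in $\hat\Gamma$ is central. Its image in $H^*$ has index $[H_\theta:M]<[H:Z]$. So
the induction hypothesis gives
$$W^*(\psi^\theta)=\sum_{\beta\in\Irr(H^*)^{\Gamma^*}}W_\beta\prod_x\langle\psi_x^\theta,\beta[\,\cdot\,]\rangle .$$
By Gallagher's theorem, $\beta\mapsto\tilde\theta\beta$ is a bijection from $\Irr(H^*)$ to the set of irreducible
characters of $\hat H$ over $\theta$. Fix a lift of $\varphi_x$ to $\hat\Gamma$, with wild inertia image $P$. As in Lemma
\ref{lem:local}, regard $\psi_x$ as a class function on $\C_H(P)$. By G2, $\langle\psi_x^\theta,\beta[\,\cdot\,]\rangle$
is the inner product on $\C_{\hat H}(P)$ of the pullback of $\psi_x$ with $(\tilde\theta\beta)^P$. It vanishes unless
$\tilde\theta\beta$ is trivial on $A$.

If $\tilde\theta\beta$ is trivial on $A$, it defines $\xi\in\Irr(H_\theta)$ over $\theta$. By the Clifford correspondence,
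$\chi=\mathrm{Ind}_{H_\theta}^H\xi$ runs once over the $\Gamma$-invariant irreducible characters of $H$ over $\theta$.
Since $\xi^P$ induces $\chi^P$, Frobenius reciprocity gives
$$\langle\psi_x^\theta,\beta[\,\cdot\,]\rangle=\langle\psi_x,\chi[\,\cdot\,]\rangle .$$
For a $p$-subgroup $T$ of $\hat\Gamma$, G2 gives
$\chi^T(1)=[\C_H(T):\C_{H_\theta}(T)]\,\theta^T(1)\beta^T(1)$. Therefore
\begin{equation}
\label{eq:codeg}
\frac{|\C_H(T)|}{\chi^T(1)}=\frac1{|A|}\cdot\frac{|\C_N(T)|}{\theta^T(1)}\cdot\frac{|\C_{H^*}(T)|}{\beta^T(1)},
\end{equation}
and so $W_\chi=W_\theta\,|A|^e\,W_\beta$. Each $\Gamma$-invariant $\chi$ lies over exactly $[H:H_\theta]$ characters
$\theta$, all of which satisfy $H\Gamma_\theta=\Gamma$. Thus (\ref{eq:step}) becomes (\ref{eq:abs}).
\end{proof}

\noindent{\bf Completion of the proof of Theorem \ref{thm:main}.}
\medbreak
We may assume $S\ne\emptyset$, by adding a point $x$ for which $\mathcal{C}_x$ consists of the trivial homomorphism. Fix
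$\varphi:\pi\to\Gamma/H$, and take $\psi_x$ in (\ref{eq:abs}) to be the characteristic function of
$\mathcal{C}_x\cap L_x$. After replacing $\chi$ by $\bar\chi$, we find that the number of $\rho$ over $\varphi$ to be
counted is
$$|H|^{2g-1}\sum_{\chi\in\Irr(H)^{\varphi(\pi)}}\chi(1)^{2-2g}\prod_{x\in S}\
\sum_{\sigma\in\mathcal{C}_x\cap L_x}\Sw_\sigma(\chi)\frac{\chi[\sigma]}{\chi(1)} .$$

Because $H^2(X,\mathbb{F}_p)=0$, the map $H^1(U,\mathbb{F}_p)\to\bigoplus_xH^1(I_x,\mathbb{F}_p)$ is onto. Its kernel
$H^1(X,\mathbb{F}_p)$ has dimension $s$. The maximal pro-$p$ quotient of $\pi$ is free, so it is the free pro-$p$ product
of the maximal pro-$p$ quotients of the $I_x$ and a free pro-$p$ group of rank $s$ (compare \cite{Ha}, \cite{Ka}). Hence
each family of homomorphisms $I_x\to\Gamma_\chi/H$ comes from exactly $[\Gamma_\chi:H]^s$ homomorphisms
$\varphi:\pi\to\Gamma_\chi/H$. Summing over $\varphi$ gives (\ref{eq:main}). \hfill$\square$

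\section{Proof of Theorem \ref{thm:KGB}.}
\label{s:KGB}

Call a positive function $\delta$ on the subgroups of a $p$-group $G$ {\it linear} if there is a class function $\Phi$ on
$G$ such that $\log\delta(T)=\langle\Phi,1_T^G\rangle$ for all $T\subset G$. Constants are linear, and so are products and
real powers of linear functions. For $\chi=1$ the next lemma is Wielandt's fixed point formula \cite{Wi}. The degrees of
Glauberman correspondents are studied by similar reductions in \cite{HT}.

\begin{lemma}
\label{lem:wielandt}
Let $G$ act on a group $H$ of order prime to $p$, and let $\chi\in\Irr(H)^G$. Then $\delta_\chi$ is linear.
\end{lemma}

\begin{proof}
If $B$ is an $\mathbb{F}_\ell[G]$-module with $\ell\ne p$, then $\delta_B$ is linear, with $\Phi$ equal to $\log\ell$ times
the Brauer character. Hence $\delta_B$ is linear for every solvable $G$-group $B$ of order prime to $p$.

Now follow the induction in the proof of Theorem \ref{thm:abs}, with $\Gamma=H\rtimes G$. The number of $\theta\in\Irr(N)$
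under $\chi$ is prime to $p$, so $G$ fixes one of them. Lift $G$ to $\hat\Gamma$. By (\ref{eq:codeg}) it is enough to show
that $\delta_\theta$ is linear. In cases (a) and (b) of Proposition \ref{prop:kernels}, either $\delta_\theta=\delta_N$ or
(\ref{eq:heis}) holds, so we are done. In case (c) we may pass to the universal central extension, and then to one
$G$-orbit of factors. The stabilizer $G'$ of $N_\omega$ acts on it through a cyclic quotient, by Lemma \ref{lem:cfsg}. Every
positive function on the subgroups of a cyclic group is linear, since the transitive permutation characters are independent.
So $\delta_{\theta_\omega}$ is given by a class function $\Phi'$ on $G'$. By Mackey's formula, $\delta_\theta$ is given by
$\mathrm{Ind}_{G'}^G\Phi'$.
\end{proof}

To prove part (a) of the theorem, take $U=\mathbb{A}^1_k$, and let $\varphi:\pi\to G$ define $Y$. We must count the lifts
$\rho$ of $\varphi$ with $\rho(\tau_\infty)=1$. If $\psi_\infty$ is the characteristic function of this condition, then
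$\langle\psi_\infty,\chi[\,\cdot\,]\rangle=\chi^G(1)/|\C_H(G)|$. So by (\ref{eq:abs}) the count is
$$\frac1{|H|}\sum_{\chi\in\Irr(H)^G}\chi(1)^2\prod_{i\ge0}\kappa_\chi(G_i)^{1/[G:G_i]} .$$
By \cite[Chap.~VI, \S2]{Se} and the equality $\langle a_\phi,1\rangle=0$, we have
$$\sum_{i\ge0}\frac{1_1^G-1_{G_i}^G}{[G:G_i]}=a_\phi=\sum_{T\ne1}b_T\,(1_1^G-1_T^G).$$
Pair this with the class function given by Lemma \ref{lem:wielandt}. We find that
$\prod_i\kappa_\chi(G_i)^{1/[G:G_i]}$ and $\prod_T\kappa_\chi(T)^{b_T}$ have the same absolute value. The $b_T$ lie in
$\mathbb{Z}[1/p]$ by \cite[Thm.~2.3]{CGH}, and we take real roots. So both products are real and congruent to $1$ mod $\fp$.
Hence they are equal, which proves (a).

Suppose the KGB obstruction vanishes. By \cite[Thm.~4.2 and Prop.~2.1]{CGH}, there is a connected $G$-cover
$Y'\to\mathbb{P}^1_{\mathbb{C}}$ with $b_T$ branch points of each type $T\ne1$. The computation in the proof of Proposition
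\ref{prop:cyclic}, with only the generators $d_j$ present, shows that (\ref{eq:bertin}) also counts the homomorphisms
$\Pi(Y')\to H\rtimes G$ over $G$. Every extension of $G$ by a group of order prime to $p$ splits. So $\Pi(Y)\cong\Pi(Y')$
over $G$, by Lemma \ref{lem:counts}.

Conversely, such an isomorphism identifies $H^1(Y,\mathbb{Q}_\ell)$ with $H^1(Y',\mathbb{Q}_\ell)$ as $G$-modules, for
$\ell\ne p$. Taking invariants shows that $Y/T$ and $Y'/T$ have the same genus for every subgroup $T$. \hfill$\square$

\section{Proof of Theorem \ref{thm:converse}.}
\label{s:converse}

By Frobenius' normal $p$-complement theorem, $\Gamma$ has a $p$-subgroup $Q$ which is normalized but not centralized by an
element $t$ of $\ell$-power order, for some prime $\ell\ne p$. Replacing $t$ by a power, we may suppose that $t^\ell$
centralizes $Q$. Then $Q$ has a quotient $M$ which is a non-trivial simple module for
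$\langle t\rangle/\langle t^\ell\rangle\cong\mathbb{Z}/\ell$.

Let $j=1$ if $p\nmid\ell-1$, and $j=2$ otherwise. Then $0<j<\ell$ and $p\nmid j(\ell-j)$. Consider the
$\mathbb{Z}/\ell$-covers
$$w^\ell=h_1(x)^j\,h_2(x)^{\ell-j},$$
where $h_1$ and $h_2$ are monic of degree $p$ and the set $S$ of their roots has $2p$ elements. When the roots of $h_1$ and
$h_2$ come together in pairs, the curve degenerates to a nodal curve with rational components. So the geometric generic
member $Y_\eta$ is ordinary.

Let $Y_0$ be the member with $h_1=x^p+(\ell-j)x+a$ and $h_2=x^p-jx$, for a general $a\in k$. Then
$h_1^jh_2^{\ell-j}=x^{p\ell}(1+O(x^{-p}))$. So at each point over $\infty$, the function $w$ differs from a constant multiple
of $x^p$ by a regular function. Thus $dw$ is holomorphic. It is non-zero because $p\nmid j$. Hence $Y_0$ is not ordinary.

Let $U_\eta$ and $U_0$ be the complements of the two branch loci. Specialization gives a surjection
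$\pi_1^{\mathrm{tame}}(U_\eta)\to\pi_1^{\mathrm{tame}}(U_0)$ \cite[XIII]{SGA1}. The semi-simple $\mathbb{Z}/\ell$-module
$H^1(Y_\eta,\mathbb{F}_p)$ has no invariants, and it has a simple submodule not contained in $H^1(Y_0,\mathbb{F}_p)$. After
applying an automorphism of $\mathbb{Z}/\ell$, we may suppose this submodule is dual to $M$. We obtain a homomorphism
$\pi_1^{\mathrm{tame}}(U_\eta)\to M\rtimes\mathbb{Z}/\ell$ which does not factor through specialization.

Lift the character defining $Y_\eta$ to a character with values in $\langle t\rangle$, and let $Y'$ be the corresponding
projective curve. Our homomorphism lifts to $M\rtimes\langle t\rangle$, and the lift factors through an extension of
$\langle t\rangle$ by $\pi_1(Y')$. This extension is a quotient of $\pi_1^{\mathrm{tame}}(U_\eta)$ of $p$-cohomological
dimension at most $1$. So the homomorphism lifts further to $Q\rtimes\langle t\rangle\subset\Gamma$.

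Thus $U_\eta$ has strictly more tame homomorphisms to $\Gamma$ than $U_0$ does. The same is then true for some tuple of
conjugacy classes of local monodromy. The Hurwitz space of tame covers is quasi-finite and of finite type over the space of
branch loci \cite{We}, so the generic number is attained at the $k$-points of a dense open set. This completes the proof.
\hfill$\square$

\end{document}
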